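\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\tod}{\mathtt{o}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
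\newcommand{\ch}{\operatorname{ch}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Nichols algebras and the characters of $GL(m|n)$]{Nichols algebras of super type $A$ and the characters of $GL(m|n)$ in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ug_\zeta$ be the small quantum supergroup attached to a Nichols algebra of super type $A(m-1,n-1)$ at a root of unity of prime order $p$. We prove that, if $p$ exceeds a bound depending only on $m$ and $n$, then every simple graded $\ug_\zeta$-module has the same character as the corresponding simple module over the first Frobenius kernel of $GL(m|n)$ in characteristic $p$. Hence all irreducible characters of $GL(m|n)$ are products of twisted quantum characters. This extends the theorem of Andersen, Jantzen and Soergel to the general linear supergroup.
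\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum groups and Frobenius kernels}
Let $G$ be a reductive group in characteristic $p$ and let $\zeta\in\C$ be a root of unity of order $p$. Lusztig modelled his quantum Frobenius map on the Frobenius morphism of $G$, and the small quantum group on the first Frobenius kernel \cite{L}. He predicted that the two kernels have the same irreducible characters. Andersen, Jantzen and Soergel proved this for all $p$ beyond a bound depending on the root system \cite{AJS}. Their theorem is the step that carries Lusztig's character formula from quantum groups to algebraic groups. Williamson showed that the bound grows at least exponentially with the rank \cite{W}.

\subsection{Nichols algebras}
The positive part of a small quantum group is a Nichols algebra of diagonal type. Heckenberger's list \cite{H} contains many other finite-dimensional ones, among them those of super type \cite{AA}. Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR} determined the image of the quantum Frobenius map throughout the list: it is governed by a semisimple Lie algebra $\g^{\bq}$. In super type $A(m-1,n-1)$ they found $A_{m-1}\times A_{n-1}$. This is what the analogy with characteristic $p$ predicts, since the Frobenius morphism of $GL(m|n)$ lands in $GL_m\times GL_n$. Divided power algebras of super type are studied further in \cite{AV}.

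We show that in super type $A$ the analogy is exact on irreducible characters.

\subsection{The supergroup $GL(m|n)$}
Let $X=\Z^{m+n}$. For $\lambda\in X$, let $L_p(\lambda)$ be the simple $X$-graded module of highest weight $\lambda$ over the restricted enveloping superalgebra of $\mathfrak{gl}(m|n)$ in characteristic $p$. Let $L_\zeta(\lambda)$ be its counterpart for the small quantum supergroup over $\C$, see \S\ref{ss:cases}.

\begin{theorem}\label{th:main}
For all $m,n\ge1$ there is an integer $p_0(m,n)$ such that
\[
\ch L_p(\lambda)=\ch L_\zeta(\lambda)\qquad\text{for all primes } p>p_0(m,n)\text{ and all }\lambda\in X.
\]
\end{theorem}

The bound does not depend on $\lambda$; this is the content of the Theorem. As a consequence, the baby Verma modules have the same composition multiplicities on both sides.

Call $\lambda$ \emph{restricted} if $0\le\lambda_a-\lambda_{a+1}<p$ for all $a\neq m$. Let $L^{\mathrm{ev}}_\zeta(\lambda)$ be the simple graded module over the small quantum group of $GL_m\times GL_n$. Let $\chi\mapsto\chi^{[i]}$ be the substitution $e^\mu\mapsto e^{p^i\mu}$.

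\begin{theorem}\label{th:group}
Let $p$ be large with respect to $m$ and $n$. Write a dominant weight as $\lambda=\lambda^0+p\lambda^1+\dots+p^s\lambda^s$ with all $\lambda^i$ restricted. Then the simple $GL(m|n)$-module of highest weight $\lambda$ in characteristic $p$ has character
\[
\ch L_\zeta(\lambda^0)\,\prod_{i=1}^s\big(\ch L^{\mathrm{ev}}_\zeta(\lambda^i)\big)^{[i]}.
\]
\end{theorem}

In characteristic $0$ the irreducible characters of $GL(m|n)$ were found by Serganova \cite{S} and Brundan \cite{B}. In characteristic $p$ the simple modules were studied by Brundan and Kujawa \cite{BKu}, and Kujawa proved a Steinberg tensor product theorem \cite{Ku}. As far as we know, no comparison with quantum characters was available for general $m$ and $n$.

Like \cite{AJS}, our results reduce a modular problem to one in characteristic $0$; we do not give a closed formula for $\ch L_\zeta(\lambda)$. We do not estimate $p_0(m,n)$, which by \cite{W} grows at least exponentially with $m$. The orthosymplectic and exceptional families are not treated.

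\subsection{The method}
The argument of \cite{AJS} rests on the finiteness of the set of alcoves modulo translations. Odd roots destroy this finiteness. Already for $GL(1|1)$ a block contains $p$ simple modules modulo translations by $pX$.

We test simple modules instead against summands of $\St\ot V^{\ot d}$, where $\St$ is a simple projective Verma module and $V$ is the vector representation. The Shapovalov form then becomes a map between two lattices over a KLR algebra, and these lattices are defined over $\Q$. The integer $d$ grows with $p$. The main point is that, on enough weight spaces, the two lattices come from a finite list independent of $p$.

The passage to Hecke algebras is the functor of Arakawa and Suzuki \cite{AS}, see \cite{OR} for quantum groups, followed by the isomorphism of Brundan--Kleshchev and Rouquier \cite{BK,R}. Our seminormal forms are of the kind used in \cite{HM}, and the basis in Lemma \ref{lem:one-parity} is modelled on \cite{DJM}. The idea that long stretches of residues can be contracted goes back to runner removal \cite{JM}; see \cite{M} for KLR algebras and \cite{RW} for an application to $GL_n$. Here even and odd coordinates cross the same stretch in opposite directions, so a different argument is needed.

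Section \ref{sec:prelim} sets up the two categories side by side. The lattices are constructed in Section \ref{sec:lattices}. Section \ref{sec:determination} contains the finiteness argument and the proofs of the Theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Set $N=m+n$ and $\I=\{1,\dots,N\}$. An index $a\in\I$ is \emph{even}, with $\sigma_a=1$, if $a\le m$. It is \emph{odd}, with $\sigma_a=-1$, otherwise. The lattice $X$ has basis $(\varepsilon_a)_{a\in\I}$ and form $(\varepsilon_a,\varepsilon_b)=\sigma_a\delta_{ab}$. The parity of $\mu\in X$ is that of $\sum_{a>m}\mu_a$.

The positive roots are the $\varepsilon_a-\varepsilon_b$ with $a<b$, and the simple ones are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. They define the dominance order $\le$, which is refined by the lexicographic order. Fix $2\rho\in X$ with $(2\rho,\alpha_i)=(\alpha_i,\alpha_i)$ and put $\cas(\mu)=(\mu+2\rho,\mu)$.

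Throughout, $p>N$ is a prime. The \emph{residues} of $\mu\in X$ are
\[
r_a(\mu)=\sigma_a\mu_a-\sum_{b<a}\sigma_b\ \in\Z/p,\qquad a\in\I.
\]
A direct computation gives, modulo $p$,
\begin{align}
\cas(\mu+\varepsilon_a)-\cas(\mu)-\cas(\varepsilon_1)&=2r_a(\mu),\label{eq:cas}\\
(\mu+\rho,\varepsilon_a-\varepsilon_b)&=r_a(\mu)-r_b(\mu)+\tfrac12(\sigma_b-\sigma_a).\label{eq:rho}
\end{align}

\subsection{The modular case and the quantum case}\label{ss:cases}
In both cases $\cC$ denotes a category of finite-dimensional $X$-graded vector spaces over a field $\ku$. Weight vectors have the parity of their weight, and there are operators $E_i$, $F_i$ of degrees $\pm\alpha_i$.

In the \emph{modular case}, $\ku=\overline{\mathbb F}_p$. The objects of $\cC$ are the graded restricted $\g$-modules, $\g=\mathfrak{gl}(m|n)$, on which $e_{aa}$ acts in weight $\mu$ by $\mu_a$. We put $E_i=e_{i,i+1}$ and $F_i=\sigma_ie_{i+1,i}$. Thus $[E_i,F_i]$ acts in weight $\mu$ by $(\alpha_i,\mu)$. Let $\ug^\pm$ be the restricted enveloping superalgebras of the two nilradicals.

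In the \emph{quantum case}, $\ku=\C$. Let $\ug^+$ be the Nichols algebra with generators $E_i$ and braiding matrix $q_{ij}=(-1)^{\delta_{im}\delta_{jm}}\zeta^{(\alpha_i,\alpha_j)}$. It is of super type $A(m-1,n-1)$ \cite[\S 5.1]{AA}. Let $\ug^-$ be the dual Nichols algebra, with generators $F_i$. The objects of $\cC$ are the graded modules over both algebras that satisfy the supercommutation relations
\[
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{\zeta-\zeta^{-1}},
\]
where $K_i$ acts in weight $\mu$ by $\zeta^{(\alpha_i,\mu)}$. These are the graded modules over the small quantum supergroup $\ug_\zeta$.

In both cases $\ug^-$ is a connected graded Frobenius algebra with character
\[
\prod_{\beta>0\text{ even}}\frac{1-e^{-p\beta}}{1-e^{-\beta}}\ \prod_{\beta>0\text{ odd}}(1+e^{-\beta}).
\]
Let $-\tau$ be the degree of its socle. The Verma module $M(\mu)$ is free of rank one over $\ug^-$, and its simple quotient $L(\mu)$ is $L_p(\mu)$ or $L_\zeta(\mu)$. The vector representation $V$ has a basis $(v_a)_{a\in\I}$, with $v_a$ of weight $\varepsilon_a$.

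\begin{lemma}\label{lem:reduction}
$\ch L_\zeta(\nu)=\sum_{\lambda}a_{\nu\lambda}\ch L_p(\lambda)$, where $a_{\nu\lambda}\in\N_0$ and $a_{\nu\nu}=1$.
\end{lemma}

\begin{proof}
The module $L_\zeta(\nu)$ is defined over $\Q(\zeta)$. Apply all monomials in the $F_i$ to a highest weight vector and take the span over $\Z[\zeta]_{(1-\zeta)}$. This lattice is stable under the $E_i$. On its reduction modulo $1-\zeta$ we have $[E_i,F_j]=\delta_{ij}(\alpha_i,\mu)$ in weight $\mu$. A finite-dimensional simple graded module subject only to these relations is determined by its highest weight $\lambda$, so it is $L_p(\lambda)$.
\end{proof}

We call $\kappa\in X$ a \emph{Steinberg weight} if there are $\te,\tod\in\Z/p$ with $\te\ne\tod+1$ such that $r_a(\kappa)=\te$ for even $a$ and $r_a(\kappa)=\tod$ for odd $a$.

\begin{lemma}\label{lem:steinberg}
If $\kappa$ is a Steinberg weight, then $M(\kappa)$ is simple, projective in $\cC$, and free of rank one over $\ug^+$.
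\end{lemma}

\begin{proof}
In the modular case $M(\kappa)$ is the Kac module induced from a Steinberg module $Y$ of the even part, by \eqref{eq:rho}. A non-zero submodule contains $\Lambda^{mn}\g_{-1}\ot Y$. The product of the odd raising operators takes the highest weight vector of this space to that of $Y$, times
\[
\pm\prod_{\beta>0\text{ odd}}(\kappa+\rho,\beta).
\]
This is Kac's identity \cite{K}, which holds over $\Z$. The scalar is non-zero by \eqref{eq:rho}, so $M(\kappa)$ is simple. The quantum case follows from Lemma \ref{lem:reduction}.

Being simple, $M(\kappa)$ is generated by a vector of lowest weight $\kappa-\tau$. By dimension it is the universal module of that lowest weight.

Consider an extension of $M(\kappa)$ by $L(\mu)$. If $\mu\not>\kappa$, a lift of the highest weight vector is killed by all $E_i$. If $\mu>\kappa$, all weights of $L(\mu)$ are $>\kappa-\tau$, so a lift of the lowest weight vector is killed by all $F_i$. Either way the extension splits.
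\end{proof}

\subsection{Deformation}
Let $S=\ku[[h]]$, with fraction field $\mathbb K$, and put $h_a=ah$ for $a\in\I$. Let $\cC_S$ be defined like $\cC$, with free $S$-modules of finite rank and the following change in weight $\mu$.
\begin{itemize}[leftmargin=*]
\item In the modular case, $e_{aa}$ acts by $\mu_a+\sigma_ah_a$, and we require restrictedness only for the nilradicals.
\item In the quantum case, $K_i$ acts by $\zeta^{(\alpha_i,\mu)}z_i/z_{i+1}$, where $z_a=(1-h_a)^{1/2}$.
\end{itemize}
Let $M_S(\mu)$ be the Verma module in $\cC_S$. For $Y\in\cC_S$ put
\[
H_F(Y)=Y\Big/\sum_iF_iY,\qquad H_E(Y)=Y\Big/\sum_iE_iY.
\]
Coinduction gives modules $N_F(\mu)$ and $N_E(\mu)$ with
\begin{equation}\label{eq:coind}
\begin{aligned}
\Hom(Y,N_F(\mu))&=\Hom_S(H_F(Y)_\mu,S),\\
\Hom(Y,N_E(\mu))&=\Hom_S(H_E(Y)_\mu,S).
\end{aligned}
\end{equation}
The same formulas hold modulo $h$. Both $N_F(\mu)$ and $N_E(\mu-\tau)$ have the character of $M(\mu)$.

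The natural map $M_S(\mu)\to N_E(\mu-\tau)$ is injective on the $\ug^-$-socle modulo $h$, so it is an isomorphism. Hence the Shapovalov map is a morphism
\begin{equation}\label{eq:shap}
N_E(\mu-\tau)\simeq M_S(\mu)\longrightarrow N_F(\mu),
\end{equation}
whose image modulo $h$ is $L(\mu)$.

\subsection{Hecke algebras}\label{ss:hecke}
The identity functor of $\cC_S$ has a natural endomorphism $C$. In the modular case it is the Casimir element. In the quantum case $\cC$ is braided, because $\ug^+$ and $\ug^-$ are dually paired. The Drinfeld element and $K_{2\rho}$ give a twist $C$, with
\[
C_{Y\ot Z}=c_{Z,Y}c_{Y,Z}(C_Y\ot C_Z),
\]
see \cite{D,KT}. These formulas also apply to deformed modules: adjoin to $X$ a generator whose pairing with $\varepsilon_a$ is $z_a$.

Up to a constant, $C$ acts on $M_S(\mu)$ by
\[
c(\mu)=\cas(\mu)+2\sum_a\mu_ah_a,\qquad\text{respectively}\qquad c(\mu)=\zeta^{\cas(\mu)}\prod_az_a^{2\mu_a}.
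\]
By \eqref{eq:shap} it acts by the same scalar on $N_F(\mu)$ and on $N_E(\mu-\tau)$.

For $Y\in\cC_S$, the affine Hecke algebra acts on $Y\ot V^{\ot d}$ by endomorphisms, as in \cite{AS,OR}. It is the degenerate one in the modular case, and has parameter $\zeta^2$ in the quantum case. The generator $\mathsf T_k$ acts on the $k$-th and $(k+1)$-st factors $V$ by the signed flip, respectively by $\zeta c_{V,V}$. If $C_k$ is the operator $C$ on $Y\ot V^{\ot k}$, then the polynomial generators act by
\begin{equation}\label{eq:X}
\mathsf X_k=\tfrac12(C_k-C_{k-1}-C_V),\qquad\text{respectively}\qquad \mathsf X_k=C_kC_{k-1}^{-1}C_V^{-1}.
\end{equation}

Let $R_d$ be the KLR algebra \cite{KL,R} of the cyclic quiver $\Z/p$, with the signs of \cite{BK}. Its generators are $\psi_1,\dots,\psi_{d-1}$, $y_1,\dots,y_d$, and idempotents $e(\bi)$ indexed by \emph{words} $\bi\in(\Z/p)^d$. Among its relations are $\psi_ke(\bi)=e(s_k\bi)\psi_k$ and
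\begin{gather*}
(y_{k+1}\psi_k-\psi_ky_k)e(\bi)=(\psi_ky_{k+1}-y_k\psi_k)e(\bi)=\delta_{i_k,i_{k+1}}e(\bi),\\
\psi_k^2e(\bi)=\begin{cases}0,&i_{k+1}=i_k,\\ \pm(y_{k+1}-y_k)e(\bi),&i_{k+1}=i_k\pm1,\\ e(\bi),&\text{otherwise.}\end{cases}
\end{gather*}
Let $\psi_w$ be the product along a chosen reduced expression of $w$. The algebra $R_d$ is a free right module over any parabolic subalgebra, with basis the $\psi_w$ for $w$ a minimal coset representative.

\begin{theorem}[\cite{BK,R}]\label{th:BK}
Consider a finite-dimensional module over the affine Hecke algebra on which all eigenvalues of the $\mathsf X_k$ have the form $i$, respectively $\zeta^{2i}$, with $i\in\Z/p$. Then $R_d$ acts on it, with the same image as the Hecke algebra, as follows.
\begin{itemize}[leftmargin=*]
\item The $e(\bi)$ are the projections onto the joint generalized eigenspaces.
\item On the image of $e(\bi)$ we have $y_k=\mathsf X_k-i_k$, respectively $y_k=1-\zeta^{-2i_k}\mathsf X_k$.
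\item On the image of $e(\bi)$ we have $\psi_k=(\mathsf T_k+P)Q^{-1}$, for certain power series $P$, $Q$ in $y_k,y_{k+1}$.
\end{itemize}
\end{theorem}

We apply this to $S$-modules of finite rank by passing to the limit over the quotients by powers of $h$.

\section{Lattices arising from Verma modules}\label{sec:lattices}

In this Section we fix a Steinberg weight $\kappa$, with residues $\te$ and $\tod$.

\subsection{Paths}
Think of $\I$ as a set of particles on $\Z/p$. At the start, the even particles \emph{wait} at $\te$ and the odd ones at $\tod$. A step of the particle $a$ moves it from the residue $i$ where it waits to $i+\sigma_a$. We say that this step has residue $i$, or that $a$ \emph{takes the letter} $i$.

A \emph{path} is a sequence $t=(t_1,\dots,t_d)\in\I^d$, read as a sequence of steps. Its \emph{word} is the sequence of their residues. Its \emph{shape} is $\gamma=\varepsilon_{t_1}+\dots+\varepsilon_{t_d}$. After this path, the particle $a$ waits at $r_a(\kappa+\gamma)$. We single out two paths of shape $\gamma$:
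\[
t^+_\gamma=(1^{\gamma_1},\dots,N^{\gamma_N}),\qquad t^-_\gamma=(N^{\gamma_N},\dots,1^{\gamma_1}).
\]
For $a\ne b$ in $\I$ and $i,j\in\Z/p$ put
\[
B_{ab}(i,j)=\begin{cases}
(h_b-h_a)^{-1},&i=j,\\
h_a-h_b,&i=j+1\text{ and $a,b$ are not both odd},\\
h_b-h_a,&j=i+1\text{ and $a,b$ are both odd},\\
1,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:seminormal}
Let $\cV_\gamma$ be the $\mathbb K$-vector space with a basis $\delta_t$ indexed by the paths of shape $\gamma$. It is an absolutely simple $R_d$-module under the following rules. If $t$ has word $\bi$, then $e(\bi)\delta_t=\delta_t$ and $y_k\delta_t=h_{t_k}\delta_t$. If $a=t_k$ and $b=t_{k+1}$, then $\psi_k\delta_t=0$ for $a=b$, while
\begin{equation}\label{eq:seminormal}
\psi_k\delta_t=B_{ab}(i_k,i_{k+1})\,\delta_{s_kt}+\frac{\delta_{i_k,i_{k+1}}}{h_b-h_a}\,\delta_t\qquad\text{for }a\neq b.
\end{equation}
\end{lemma}

\begin{proof}
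The stated rules make $\mathbb K\delta_{t^+_\gamma}$ a module over $R_{\gamma_1}\ot\dots\ot R_{\gamma_N}$, on which all $\psi_k$ vanish. Induce it to $R_d$. The $y_k$ act triangularly on the basis $\psi_w\ot\delta_{t^+_\gamma}$. So the induced module is a sum of distinct joint eigenlines, one for each path $t$ of shape $\gamma$.

If $t_k=t_{k+1}$, then $\psi_k$ kills the line of $t$. Indeed, its image would have the same eigenvalues and a different word.

If $t_k\ne t_{k+1}$, then the intertwiner
\[
\varphi_k=\psi_k-\delta_{i_k,i_{k+1}}(y_{k+1}-y_k)^{-1}
\]
sends the line of $t$ to that of $s_kt$. Its square acts on the first line by the non-zero scalar $B_{ab}(i_k,i_{k+1})B_{ba}(i_{k+1},i_k)$. The intertwiners satisfy the braid relations \cite[\S1.3]{KKK}.

Let $w$ be the shortest permutation with $t=wt^+_\gamma$. Define $\delta_t$ as $\varphi_w\delta_{t^+_\gamma}$ divided by the product of the $B_{ab}(i,j)$ over the pairs of steps inverted by $w$. Here $a<b$ are the particles of the two steps and $i,j$ are their residues. Then \eqref{eq:seminormal} holds. The module is absolutely simple because its eigenlines are distinct and connected by invertible intertwiners.
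\end{proof}

Define two $S$-lattices in $\cV_\gamma$ by
\[
\Lambda^\pm_\gamma=R_d\cdot S\delta_{t^\pm_\gamma}.
\]
By \eqref{eq:seminormal}, the vectors $\psi_w\delta_{t^\pm_\gamma}$, for $w$ a minimal coset representative, are triangular with respect to the $\delta_t$. Hence they form a basis of $\Lambda^\pm_\gamma$, and $\Lambda^\pm_\gamma$ is induced from $S\delta_{t^\pm_\gamma}$.

\subsection{The Shapovalov map}
Let $T=M_S(\kappa)\ot V^{\ot d}$. Each $M_S(\kappa)\ot V^{\ot k}$ has a Verma flag, so Theorem \ref{th:BK} applies to $T$ by \eqref{eq:X}. For a word $\bi$ of length $d$ put
\[
T_\bi=e(\bi)(T/hT).
\]
This is a projective object of $\cC$, by Lemma \ref{lem:steinberg}.

\begin{proposition}\label{prop:shap}
Let $\gamma$ be the shape of a path of length $d$, and let $\nu=\kappa+\gamma$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:coinv} $H_F(T)_\nu\simeq\Lambda^+_\gamma$ and $H_E(T)_{\nu-\tau}\simeq\Lambda^-_\gamma$ as $R_d$-modules.
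\item\label{it:rank} There is $\vartheta\in\mathbb K$ with $\vartheta\Lambda^+_\gamma\subseteq\Lambda^-_\gamma$ such that, for every word $\bi$, the dimension of $\Hom(T_\bi,L(\nu))$ is the rank modulo $h$ of
\[
\vartheta: e(\bi)\Lambda^+_\gamma\longrightarrow e(\bi)\Lambda^-_\gamma.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:coinv}: Let $w^+$ and $w^-$ generate the highest and the lowest weight space of $M_S(\kappa)$. This module is free over $\ug^-$ on $w^+$, and over $\ug^+$ on $w^-$. So the tensor identity gives
\[
H_F(T)\simeq w^+\ot V^{\ot d},\qquad H_E(T)\simeq w^-\ot V^{\ot d},
\]
compatibly with the $\mathsf T_k$. Let $t=t^+_\gamma$, and let $\xi\in H_F(T)_\nu$ be the class of $w^+\ot v_{t_1}\ot\dots\ot v_{t_d}$. It generates $H_F(T)_\nu$ under the $\mathsf T_k$, and it is an eigenvector of $\mathsf T_k$ when $t_k=t_{k+1}$.

We claim that $C_k\xi=c(\mu)\xi$, where $\mu=\kappa+\varepsilon_{t_1}+\dots+\varepsilon_{t_k}$. This is clear for $k=0$. For $k>0$ put $a=t_k$ and $Y=M_S(\kappa)\ot V^{\ot k}$. Write our vector as $x\ot x'$ with $x\in Y_\mu$. By \eqref{eq:coind}, $C$ acts on the free $S$-module $H_F(Y)_\mu$ by $c(\mu)$. Thus
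\[
(C-c(\mu))x=\sum_iF_ix_i,\qquad x_i\in Y_{\mu+\alpha_i}.
\]
Every weight $\mu'$ of $Y$ satisfies $\sum_{b>i}(\mu'-\kappa)_b\ge0$. For $i\ge a$ and $\mu'=\mu+\alpha_i$ this sum is $-1$, so $x_i=0$. For $i<a$ we have $F_ix'=0$, so $F_ix_i\ot x'\in F_iT$. The claim follows.

By \eqref{eq:cas}, \eqref{eq:X} and Theorem \ref{th:BK}, the idempotents and the $y_k$ act on $\xi$ as they do on $\delta_t$. If $t_k=t_{k+1}$, then $\psi_k\xi$ is a multiple of $\xi$ with a different word, so it vanishes. We get a surjection $\Lambda^+_\gamma\to H_F(T)_\nu$ between free modules of equal rank, hence an isomorphism.

For $H_E$ use $w^-$ and $t^-_\gamma$. Now $C$ acts on $H_E(Y)_{\mu-\tau}$ by $c(\mu)$. We have $Y_{\mu-\tau-\alpha_i}=0$ for $i<a$, and $E_ix'=0$ for $i\ge a$. The rest is the same.

\ref{it:rank}: Apply $\Hom(T,-)$ to \eqref{eq:shap} and dualize, using \eqref{eq:coind}. This gives an $R_d$-linear map $\Lambda^+_\gamma\to\Lambda^-_\gamma$. It is a scalar $\vartheta$ because $\cV_\gamma$ is absolutely simple. Since $T_\bi$ is projective, the rank modulo $h$ of its $e(\bi)$-component is $\dim\Hom(T_\bi,L(\nu))$.
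\end{proof}

Every character can be written uniquely as a possibly infinite sum of characters of Verma modules whose highest weights are bounded above.

\begin{lemma}\label{lem:pairing}
Let $Y\in\cC$ and write $\ch Y=\sum_\mu b_\mu\ch M(\mu)$. Then
\[
\dim\Hom(T_\bi,Y)=\sum_\mu b_\mu\cdot\#\{\text{paths with word $\bi$ and shape $\mu-\kappa$}\}.
\]
In particular this number is the same linear function of $\ch Y$ in the modular case and in the quantum case.
\end{lemma}

\begin{proof}
The formula holds for $Y=N_F(\mu)/hN_F(\mu)$, by \eqref{eq:coind} and Proposition \ref{prop:shap}. Both sides are additive. Both vanish on simple modules whose highest weight has sufficiently small height. Modulo these, the class of $Y$ is a finite combination of the classes of the $N_F(\mu)/hN_F(\mu)$.
\end{proof}

\subsection{Particles of one parity}
A path is \emph{even} if only even particles move. Let $\cP(\bi)$ be the set of all even paths with word $\bi$, of any shape. We view
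\[
\bigoplus_\gamma e(\bi)\cV_\gamma\qquad(\gamma\text{ the shape of an even path})
\]
as the space of functions $\cP(\bi)\to\mathbb K$. Let $A(\bi)$ be the $S$-algebra generated by the functions $y_k:t\mapsto h_{t_k}$.

Let $A(\bi)^+_\gamma$ be obtained as follows. Take the elements of $A(\bi)$ that vanish on all paths of shape lexicographically smaller than $\gamma$, and restrict them to the paths of shape $\gamma$. Define $A(\bi)^-_\gamma$ in the same way, after reversing the order of the particles. We use the same notation for odd paths.

\begin{lemma}\label{lem:one-parity}
Let $\gamma$ be the shape of an even path or of an odd path. There are integers $s^\pm$, independent of $\bi$ and of $\ku$, such that
\[
A(\bi)^\pm_\gamma=h^{s^\pm}e(\bi)\Lambda^\pm_\gamma\qquad\text{for all words }\bi.
\]
\end{lemma}

\begin{proof}
We treat even paths and the sign $+$. The other cases follow by reversing the order of the particles or the orientation of $\Z/p$.

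First, $\bigoplus_\bi A(\bi)$ is an $R_d$-submodule. Indeed, let $f$ be a polynomial in the $y$'s, viewed in $A(\bi)$. By \eqref{eq:seminormal},
\[
\psi_kf=\begin{cases}(s_kf-f)/(y_k-y_{k+1}),&i_k=i_{k+1},\\ (y_{k+1}-y_k)\,s_kf,&i_k=i_{k+1}+1,\\ s_kf,&\text{otherwise.}\end{cases}
\]
Paths with word $s_k\bi$ and $t_k=t_{k+1}$ occur only in the second case. On them both sides vanish.

Assume that $\cP(\bi)\ne\emptyset$. The number $n_k$ of even particles waiting at $i_k$ just before the $k$-th step depends only on $\bi$. For $t\in\cP(\bi)$, let $b_k(t)$ be the number of these particles that are larger than $t_k$. Then $t\mapsto(b_k(t))_k$ is a bijection from $\cP(\bi)$ onto $\prod_k\{0,\dots,n_k-1\}$. Put $\inv(t)=\sum_kb_k(t)$.

At a given time, let $P_i(u)=\prod(u-h_a)$, the product being over the even particles waiting at $i$. A $k$-th step of residue $i$ divides $P_i$ by $u-y_k$ and multiplies $P_{i+1}$ by $u-y_k$. So, just before the $k$-th step, the coefficients of $P_{i_k}$ are polynomials in $y_1,\dots,y_{k-1}$, and $P_{i_k}(y_k)=0$. Therefore $A(\bi)$ is spanned by the monomials $\prod_ky_k^{b_k}$ with $0\le b_k<n_k$. Such a monomial is divisible by $h^{\sum b_k}$ as a function. Hence
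\begin{equation}\label{eq:volume}
\text{the determinant of $A(\bi)$ has valuation at least }\sum_{t\in\cP(\bi)}\inv(t).
\end{equation}

Now let $\gamma$ be a shape, let $t=t^+_\gamma$, and let $\bj$ be the word of $t$. Define
\[
f_\gamma=\prod_{k:\,j_k=\te}\ \prod_{t_k<c\le m}(y_k-h_c)\ \in A(\bj).
\]
The first step of an even particle has residue $\te$. So, if $f_\gamma(t')\ne0$, no particle $c$ moves along $t'$ during the first $\gamma_1+\dots+\gamma_{c-1}$ steps. It follows that either $t'=t$, or the shape of $t'$ is lexicographically larger than $\gamma$. Moreover $f_\gamma(t)$ has valuation $\inv(t)$.

For $t'=wt$ with $w$ minimal, put $f_{t'}=\psi_wf_\gamma$. This function vanishes on smaller shapes, and its component in $\cV_\gamma$ is $f_\gamma(t)\psi_w\delta_t$.

We check that $f_{t'}(t')$ has valuation $\inv(t')$. Suppose that a step of $a$ of residue $i$ is followed by a step of $c>a$ of residue $j$, and interchange them. During the step of $a$, the particle $c$ now waits at $j+1$ instead of $j$. So $\inv$ changes by $\delta_{i,j+1}-\delta_{i,j}$, which is the valuation of $B_{ac}(i,j)$. Induction on the length of $w$ gives the assertion.

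Thus the $f_{t'}$, $t'\in\cP(\bi)$, form a triangular family in $A(\bi)$ whose determinant has valuation $\sum\inv(t')$. By \eqref{eq:volume} they are a basis of $A(\bi)$. By triangularity, $A(\bi)^+_\gamma=f_\gamma(t)\,e(\bi)\Lambda^+_\gamma$. We take $s^+=\inv(t^+_\gamma)$.
\end{proof}

\section{Comparison of the characters}\label{sec:determination}

\subsection{The strategy}
By Lemma \ref{lem:reduction}, we must show that $a_{\nu\lambda}=0$ for $\lambda\ne\nu$. We introduce a class of words with two properties.
\begin{enumerate}[leftmargin=*]
\item For these words, the relative position of $e(\bi)\Lambda^+_\gamma$ and $e(\bi)\Lambda^-_\gamma$ does not depend on $\ku$ (Proposition \ref{prop:independent}).
\item The corresponding projectives $T_\bi$ detect all simple modules (Lemma \ref{lem:detect}).
\end{enumerate}
By \emph{relative position} we mean the multiset of valuations of the elementary divisors of one lattice with respect to the other.

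\subsection{Admissible words}
We regard $\Z/p$ as a cycle, with the usual distance. Let $\cE$ and $\cO$ be subsets of $\Z/p$ with at least two elements each. A \emph{rising run} is a word $(i,i+1,\dots,i'-1)$, where $i\in\cE$ and $i'$ is the next element of $\cE$ in the increasing direction. A \emph{falling run} is a word $(j,j-1,\dots,j'+1)$, where $j\in\cO$ and $j'$ is the next element of $\cO$ in the decreasing direction.

\begin{definition}
Let $b\in\N$. A word is \emph{$b$-admissible} for $\kappa$ if it can be written as $\bi^0\bi^1\bj$ in such a way that, for some $\cE\ni\te$ and $\cO\ni\tod$:
\begin{itemize}[leftmargin=*]
\item every element of $\cE$ is at distance greater than $N$ from $\cO$;
\item $\bi^0$ is a concatenation of at most $b$ rising runs;
\item $\bi^1$ is a concatenation of at most $b$ falling runs;
\item $\bj$ has at most $b$ letters.
\end{itemize}
\end{definition}

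\begin{lemma}\label{lem:runs}
In a path with word $\bi^0\bi^1$, each rising run is taken by a single even particle and each falling run by a single odd particle. In particular, a $b$-admissible word has at most $N^{3b}$ paths.
\end{lemma}

\begin{proof}
We argue by induction on the runs. At the start of a run, the even particles wait in $\cE$ and the odd ones in $\cO$.

Consider a rising run. Its first letter is taken by an even particle. No other even particle waits at a later letter of the run. So this particle takes the whole run, unless an odd particle takes some letter.

Let $j\in\cO$ be the first letter taken by an odd particle. The letters $j+1,\dots,j+n$ still belong to the run, and no even particle waits at them. So all of $j,\dots,j+n$ are taken by odd particles. But an odd particle moves downwards, so it takes at most one of these $n+1$ letters. This is a contradiction. Falling runs are treated symmetrically.
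\end{proof}

\begin{proposition}\label{prop:independent}
Given $m$, $n$ and $b$, there is $p_1$ with the following property. For every prime $p>p_1$, every Steinberg weight, every $b$-admissible word $\bi$ and every shape $\gamma$, the relative position of $e(\bi)\Lambda^+_\gamma$ and $e(\bi)\Lambda^-_\gamma$ is the same for $\ku=\overline{\mathbb F}_p$ and for $\ku=\C$.
\end{proposition}

\begin{proof}
Call an object \emph{bounded} if it belongs to a finite set that depends only on $m$, $n$ and $b$. We shall find bounded matrices $Y^\pm$ over $\Q[h^{\pm1}]$, and integers $s^\pm$, such that for large $p$ the columns of $h^{s^\pm}Y^\pm$ span $e(\bi)\Lambda^\pm_\gamma$ over both fields.

This suffices. Indeed, the relative position is determined by $s^+-s^-$ and by the valuations of the minors of $(Y^+|Y^-)$. There are finitely many such minors, and reduction modulo a large prime preserves their valuations.

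Write $\bi=\bi^0\bi^1\bj$ and $\gamma=\gamma^0+\gamma^1$, where $\gamma^0$ involves the even particles and $\gamma^1$ the odd ones. We may assume that some path has word $\bi$ and shape $\gamma$.

\smallskip
\emph{Step 1. One parity.}
Let $\bj'$ have at most $b$ letters. As in Lemma \ref{lem:runs}, the set $\cP=\cP(\bi^0\bj')$ has at most $m^{2b}$ elements. The lattice $A(\bi^0\bj')^\pm_{\gamma^0}$ is determined by the following data:
\begin{itemize}[leftmargin=*]
\item the set $\cP$;
\item the \emph{set} of functions $t\mapsto t_k$ from $\cP$ to $\I$;
\item the subset of paths of shape $\gamma^0$, and the subset of paths of smaller shape.
\end{itemize}
Once $\cP$ is numbered, these data are bounded.

Let $A^{(s)}\subseteq\ku^{\cP}$ be the span of the products of at most $s$ of the functions $t\mapsto t_k$. Then $A(\bi^0\bj')=\prod_{s\ge0}h^sA^{(s)}$. These functions separate the points of $\cP$, so $A^{(s)}=\ku^{\cP}$ for $s\ge|\cP|$. Hence $A(\bi^0\bj')^\pm_{\gamma^0}$ is computed by finitely many operations of linear algebra on bounded integer matrices. For large $p$ these operations commute with reduction modulo $p$.

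By Lemma \ref{lem:one-parity}, $e(\bi^0\bj')\Lambda^\pm_{\gamma^0}$ is therefore spanned by the columns of a bounded matrix, times a power of $h$ that is independent of $\bj'$ and $\ku$. The same holds for $e(\bi^1\bj'')\Lambda^\pm_{\gamma^1}$, if $\bj''$ has at most $b$ letters.

\smallskip
\emph{Step 2. Shuffles.}
Concatenation of paths embeds $\cV_{\gamma^0}\ot\cV_{\gamma^1}$ and $\cV_{\gamma^1}\ot\cV_{\gamma^0}$ in $\cV_\gamma$, compatibly with the parabolic subalgebras. Thus
\[
\Lambda^+_\gamma=\sum_w\psi_w\big(\Lambda^+_{\gamma^0}\ot\Lambda^+_{\gamma^1}\big),\qquad
\Lambda^-_\gamma=\sum_w\psi_w\big(\Lambda^-_{\gamma^1}\ot\Lambda^-_{\gamma^0}\big),
\]
where $w$ runs over the shuffles of the even steps with the odd steps.

A shuffle $w$ contributes to the component $e(\bi)$ only if it produces a path with word $\bi$. By Lemma \ref{lem:runs}, the letters of $\bi^0$ then come from the even factor and those of $\bi^1$ from the odd factor. So the two factors have words $\bi^0\bj'$ and $\bi^1\bj''$, where $\bj$ is a shuffle of $\bj'$ and $\bj''$. There are at most $2^b$ such $w$.

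Each of them factors as $w=w_1w_2$, with lengths adding up. Here $w_1$ permutes only the last $|\bj|$ positions, and $w_2$ is the block permutation
\begin{align*}
\bi^0\,\bj'\,\bi^1\,\bj''&\longmapsto\bi^0\,\bi^1\,\bj'\,\bj''&&\text{for the sign }+,\\
\bi^1\,\bj''\,\bi^0\,\bj'&\longmapsto\bi^0\,\bi^1\,\bj''\,\bj'&&\text{for the sign }-.
\end{align*}
We may take $\psi_w=\psi_{w_1}\psi_{w_2}$.

The operator $\psi_{w_1}$ is a product of at most $b^2$ generators. They act between the components of $b$-admissible words, whose dimensions are bounded by Lemma \ref{lem:runs}. By \eqref{eq:seminormal}, the matrix of $\psi_{w_1}$ is bounded.

\smallskip
\emph{Step 3. The long permutation.}
Let $t$ be the concatenation of two paths of the two factors. We claim that $\psi_{w_2}\delta_t$ is a bounded multiple of $\delta_{w_2t}$.

Let $\delta_{t'}$ occur in $\psi_{w_2}\delta_t$. The word of $t'$ begins with $\bi^0\bi^1$. By Lemma \ref{lem:runs}, $t'$ begins with $|\bi^0|$ even steps followed by $|\bi^1|$ odd steps. The last block of $t$ is not touched by $\psi_{w_2}$. Counting the even steps, we see that $t'$ has the same sequence of parities as $w_2t$.

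By \eqref{eq:seminormal}, each factor of $\psi_{w_2}$ either leaves a path alone or interchanges two adjacent steps. To reach this sequence of parities, every factor must interchange an even step with an odd one. Hence $t'=w_2t$. Its coefficient is the product of the $B_{ac}(i,j)$ over the crossing pairs of steps.

Fix two particles $a$ and $c$ of different parities, where the crossing steps of $a$ come first in $t$. Their contribution is $\pm(h_a-h_c)^f$, with
\[
f=\sum_i\sum_j(\delta_{i,j+1}-\delta_{i,j}).
\]
Here $i$ runs over the residues of the crossing steps of $a$, and $j$ over those of $c$. Each of these two lists consists of consecutive residues. So the sum over $j$ telescopes, and $f$ is the difference of the multiplicities of two residues in the list of $a$. A run has fewer than $p$ letters, so this list has length at most $2bp+b$. Hence $|f|\le3b$, and the claim follows.

\smallskip
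Finally, take the Kronecker products of the matrices from Step 1, multiply them by the matrices from Steps 3 and 2, and place the at most $2^b$ results side by side. This gives $Y^\pm$.
\end{proof}

\subsection{Detecting simple modules}

\begin{lemma}\label{lem:detect}
There is an integer $b$, depending only on $m$ and $n$, with the following property. Let $p>b$, let $\nu\in X$, and let $\lambda$ be a weight of $M(\nu)$. Then there are a Steinberg weight $\kappa$ and two $b$-admissible words $\bi(\lambda)$ and $\bi(\nu)$ such that $\nu-\kappa\in\N_0^N$, both words have length $\sum_a(\nu-\kappa)_a$, and in the modular case
\[
\Hom\big(T_{\bi(\mu)},L_p(\mu)\big)\neq0\qquad\text{for }\mu\in\{\lambda,\nu\}.
\]
\end{lemma}

\begin{proof}
Let $\varpi=\varepsilon_{m+1}+\dots+\varepsilon_N$ and let $\mu\in\{\lambda,\nu\}$. Subtracting $c\varpi$ from $\mu$ adds $c$ to the odd residues and leaves the even ones unchanged. So there is $c=c_\mu$, with $0\le c\le mn(2N+1)$, such that the even residues of $\mu^\circ=\mu-c\varpi$ are at distance greater than $N$ from its odd residues.

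For large $p$ we can choose $\te$ and $\tod$ such that, for both $\mu$, the sets
\[
\cE_\mu=\{\te,\te+1\}\cup\{r_a(\mu^\circ):a\le m\},\qquad
\cO_\mu=\{\tod,\tod-1\}\cup\{r_a(\mu^\circ):a>m\}
\]
are at distance greater than $N$.

We have $|\lambda_a-\nu_a|<Np$, so $|\lambda^\circ_a-\nu^\circ_a|\le(N+1)p$ for large $p$. Let $\kappa$ be the Steinberg weight with residues $\te$ and $\tod$ such that
\[
3a(N+1)p\le\nu^\circ_a-\kappa_a<3a(N+1)p+p\qquad\text{for all }a\in\I.
\]
Then, for both $\mu$, the vector $\gamma=\mu^\circ-\kappa$ satisfies
\[
0\le\gamma_1\le\dots\le\gamma_N\le(3N+2)(N+1)p.
\]

Fix $\mu$. Call an integer $s\in[0,\gamma_m]$ a \emph{stop} if $\te+s\in\cE_\mu$. Each of $0,\gamma_1,\dots,\gamma_m$ is a stop. For consecutive stops $s<s'$, the \emph{round} $(s,s')$ is the rising run from $\te+s$, repeated once for each even $a$ with $\gamma_a>s$. Let $\bi^0$ be the concatenation of the rounds in increasing order. Define $\bi^1$ in the same way from the odd particles, with $\tod-s\in\cO_\mu$ and falling runs. The number of runs is bounded in terms of $m$ and $n$. Clearly some path with word $\bi^0\bi^1$ has shape $\gamma$.

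We claim that every path with this word has a shape $\gamma'$ lexicographically at least $\gamma$. By Lemma \ref{lem:runs} we may treat the two parities separately. Let $a$ be even and assume that $\gamma'_{a'}=\gamma_{a'}$ for all $a'<a$. We show, by induction on the stops $s\le\gamma_a$, that each even particle $a'$ has made exactly $\min(\gamma_{a'},s)$ steps when the rounds up to $s$ are over.

Assume this for a stop $s<\gamma_a$. The particles with $\gamma_{a'}\le s$ are smaller than $a$ and have made all their steps, so they do not move again. The runs of the round $(s,s')$ are taken by distinct particles, since $\te+s'\ne\te+s$. There are as many runs as remaining particles, so each of these takes one. This completes the induction, and gives $\gamma'_a\ge\gamma_a$. The odd particles are treated in the same way, and the claim follows.

Now $\ch L_p(\mu^\circ)$ is $\ch M(\mu^\circ)$ plus a combination of characters of Verma modules with smaller highest weights. By the claim and Lemma \ref{lem:pairing},
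\[
\Hom\big(T_{\bi^0\bi^1},L_p(\mu^\circ)\big)\neq0.
\]
The antisymmetrization of $v_{m+1}^*\ot\dots\ot v_N^*$ is a vector of weight $-\varpi$ killed by all $E_i$. So $L_p(\mu)\ot(V^*)^{\ot nc}$ has a non-zero vector of weight $\mu^\circ$ killed by all $E_i$, and $L_p(\mu^\circ)$ is one of its composition factors. By projectivity and adjunction,
\[
\Hom\big(T_{\bi^0\bi^1}\ot V^{\ot nc},L_p(\mu)\big)\neq0.
\]
The first argument is the direct sum of the $T_{\bi^0\bi^1\bj}$ over the words $\bj$ of length $nc$. Let $\bi(\mu)$ be a word $\bi^0\bi^1\bj$ that contributes. Its length is $\sum_a(\mu-\kappa)_a$, which is the same for $\lambda$ and for $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $b$ be as in Lemma \ref{lem:detect} and let $p_1$ be as in Proposition \ref{prop:independent}. Let $p>\max(N,b,p_1)$.

Suppose that $a_{\nu\lambda}>0$ in Lemma \ref{lem:reduction} for some $\lambda\ne\nu$. Then $\lambda$ is a weight of $M(\nu)$. Choose $\kappa$, $\bi(\lambda)$ and $\bi(\nu)$ by Lemma \ref{lem:detect}, and put $\gamma=\nu-\kappa$. By Lemmas \ref{lem:reduction} and \ref{lem:pairing}, for every word $\bi$,
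\begin{equation}\label{eq:compare}
\dim\Hom(T_\bi,L_\zeta(\nu))=\sum_\mu a_{\nu\mu}\dim\Hom(T_\bi,L_p(\mu)).
\end{equation}
Here $T_\bi$ is taken in the quantum case on the left and in the modular case on the right.

Take first $\bi=\bi(\nu)$. By \eqref{eq:compare}, $\Hom(T_\bi,L(\nu))\ne0$ in both cases. So the scalar $\vartheta$ of Proposition \ref{prop:shap} is non-zero modulo $h$ as a map $e(\bi)\Lambda^+_\gamma\to e(\bi)\Lambda^-_\gamma$. Its valuation is therefore the least integer $s$ with
\[
h^se(\bi)\Lambda^+_\gamma\subseteq e(\bi)\Lambda^-_\gamma.
\]
By Proposition \ref{prop:independent}, this integer is the same in both cases.

Take now $\bi=\bi(\lambda)$. The rank modulo $h$ of $\vartheta$ on $e(\bi)\Lambda^+_\gamma$ depends only on $s$ and on the relative position of the two lattices. Propositions \ref{prop:shap} and \ref{prop:independent} give
\[
\dim\Hom(T_\bi,L_\zeta(\nu))=\dim\Hom(T_\bi,L_p(\nu)).
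\]
All terms of \eqref{eq:compare} are non-negative and $a_{\nu\nu}=1$. Hence
\[
a_{\nu\lambda}\dim\Hom(T_\bi,L_p(\lambda))=0,
\]
which contradicts the choice of $\bi(\lambda)$. \qed

\subsection{Proof of Theorem \ref{th:group}}
We use two results of \cite{Ku}. First, the simple $GL(m|n)$-module of restricted highest weight $\lambda^0$ remains simple over the first Frobenius kernel; so its character is $\ch L_p(\lambda^0)$. Second, for dominant $\mu$, the simple module of highest weight $\lambda^0+p\mu$ is the tensor product of that module with the Frobenius twist of the simple $GL_m\times GL_n$-module of highest weight $\mu$.

Apply Theorem \ref{th:main} to the first factor. Apply Steinberg's tensor product theorem and \cite{AJS} to the second. \qed

\end{document}
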